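\documentclass[12pt]{article}
\usepackage[square,numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Es}{\E_{\Psi_n}}
\newcommand{\pto}{\stackrel{p}{\to}}
\newcommand{\dto}{\stackrel{d}{\to}}

\title{Free energy fluctuations of the Sherrington--Kirkpatrick model with Curie--Weiss interaction: a short proof by differentiation along cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Sherrington--Kirkpatrick model with $\pm1$ spins and a Curie--Weiss term. Banerjee showed that in the paramagnetic regime its free energy has Gaussian fluctuations, given by a weighted sum of signed cycle counts. We derive both statements from one Gaussian integration by parts identity, obtained by differentiating along the edges of a cycle. The identity shows that in the limit the cycle sum is Gaussian and independent of the remaining factor of the partition function. The second moment then forces that factor to be constant. The proof needs no cluster expansion, method of moments or planted measure, and it does not assume the Aizenman--Lebowitz--Ruelle theorem. It also removes the restriction on the lengths of the cycles.
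\end{abstract}

\section{Introduction}

\subsection{The model description}
Let $A$ be a symmetric $n\times n$ matrix of standard Gaussian couplings and let $J\ge0$. Up to a term that does not depend on the spins, the model assigns to $\sigma\in\{-1,+1\}^n$ the Hamiltonian
\begin{equation}
\frac1{\sqrt n}\sum_{i,j}A_{i,j}\sigma_i\sigma_j+\frac Jn\Big(\sum_i\sigma_i\Big)^2 .
\end{equation}
The first term is the Sherrington--Kirkpatrick (SK) Hamiltonian and the second is the Curie--Weiss interaction. The limiting free energy was found by \citet{Chen}, and the fluctuations for spherical spins by \citet{BL}.

Our subject is the paramagnetic regime, where the inverse temperature $\beta$ satisfies $\beta<\frac12$ and $\beta J<\frac12$. There \citet{Ban} proved a central limit theorem for the free energy and approximated it by signed cycle counts. We give a simpler proof of this theorem in the whole regime.

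Let us review the existing proofs. The one in \cite{Ban} uses a dense version \cite{Ban18} of the small subgraph conditioning method of \citet{RW} and \citet{Jan}. It finds the joint limit law of the cycle counts by the method of moments, finds it again under a planted measure, computes a truncated second moment, and combines these in a contiguity argument. Recently \citet{DK} gave a short derivation of the central limit theorem, which also lets $J$ approach its critical value. Their argument is a reduction: its inputs are the theorem for $J=0$ and the weak external field estimates of \citet{DW}.

The theorem for $J=0$ is due to \citet{ALR}, whose cluster expansion first showed that the fluctuations come from cycles. Later proofs use stochastic calculus \cite{CN} or the cavity method \cite[Section 11.4]{Tal}; they give the limit law but not the approximation by cycles. A multigraph expansion for general spins and couplings is developed by \citet{CHL}. Near the critical temperature, \citet{DK2} combine the cavity method with Stein's method, and at that temperature \citet{DH} compare with the spherical model. The survey \cite{CWL} has further references.

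Our proof uses none of these results. Apart from elementary probability, its only input is the equivalence of $L^p$ norms for Gaussian polynomials, recalled in \eqref{eq:hyper}. Its combinatorics consists of counting cycles through a given set of edges. As in \cite{Ban}, the couplings are Gaussian and $\beta,J$ are fixed.

\subsection{Preliminary definitions}
\begin{definition}[Interactions]\label{def:model}
Let $A$ be symmetric, with $(A_{i,j})_{i\le j}$ independent and standard Gaussian. Fix $J,J'\ge0$. Put $M_{i,j}=A_{i,j}/\sqrt n+J/n$ for $i\ne j$, put $M_{i,i}=A_{i,i}/\sqrt n+J'/n$, and let $H_n(\sigma)=\langle\sigma,M\sigma\rangle$.
\end{definition}

\begin{definition}[Partition function and free energy]
Let $\Psi_n$ be the uniform probability measure on $\{-1,+1\}^n$. We write $\Es$ for the average over the spins and $\E$ for the average over $A$, and set
\[
Z_n(\beta)=\Es e^{\beta H_n(\sigma)},\qquad F_n(\beta)=\frac1n\log Z_n(\beta).
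\]
\end{definition}

\begin{definition}[Signed cycles]
Let $C_{n,1}=n^{-1/2}\sum_iA_{i,i}$. For $k\ge2$ let
\[
C_{n,k}=n^{-k/2}\sum_{i_1,\dots,i_k\text{ distinct}}A_{i_1,i_2}A_{i_2,i_3}\cdots A_{i_k,i_1},
\qquad \bar C_{n,k}=C_{n,k}-(n-1)\mathbb I_{k=2}.
\]
\end{definition}

We shall use Gaussian hypercontractivity in the following form (see \citet[Chapter 5]{JanBook}). If $X$ is a polynomial of degree at most $d$ in any number of independent Gaussian variables, then
\begin{equation}\label{eq:hyper}
\|X\|_{L^p}\le(p-1)^{d/2}\|X\|_{L^2},\qquad 2\le p<\infty.
\end{equation}

\section{Main result}
The following is Theorem 2.1 of \citet{Ban}, without the assumption $m_n=o(\sqrt{\log n})$ made there.

\begin{theorem}\label{thm:main}
In the model of Definition \ref{def:model}, let $0<\beta<\frac12$ and $\beta J<\frac12$.
\begin{enumerate}
\item (Asymptotic normality) We have $n(F_n(\beta)-\beta^2)\dto N(f_1,\alpha_1)$, where
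\begin{align*}
f_1&=-\tfrac12\log(1-2\beta J)+\beta(J'-J)+\tfrac14\log(1-4\beta^2),\\
\alpha_1&=-\beta^2-\tfrac12\log(1-4\beta^2).
\end{align*}
\item (Approximation by signed cycle counts) For every sequence of integers $m_n\to\infty$,
\begin{equation}\label{eq:main}
\begin{split}
\log Z_n(\beta)&+\tfrac12\log(1-2\beta J)-(n-1)\beta^2+\beta(J-J')-\beta C_{n,1}\\
&-\sum_{k=2}^{m_n}\frac{2(2\beta)^k\bar C_{n,k}-(2\beta)^{2k}}{4k}\pto0 .
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

A companion result, Theorem 2.2 of \cite{Ban}, replaces $C_{n,k}$ by a linear spectral statistic when $3\le k=o(\sqrt{\log n})$. It plays no part in the proof of Theorem \ref{thm:main}. For completeness, Appendix \ref{app} gives a short proof of it, with a rate. Let $P_k$ be the polynomial with $P_k(2\cos\theta)=2\cos k\theta$, and let $W$ be $A/\sqrt n$ with its diagonal replaced by zeros.

\begin{theorem}[Approximation of cycles by linear spectral statistics]\label{thm:lss}
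There is an absolute constant $c$ such that for $3\le k\le n/4$,
\[
\E\Big[\big(C_{n,k}-\Tr P_k(W)+\E\Tr P_k(W)\big)^2\Big]\le c^k/n .
\]
In particular, the difference tends to $0$ in probability when $3\le k=o(\log n)$.
\end{theorem}

\section{Proof techniques and related definitions}
The proof compares two functions of the couplings: the SK partition function $Y_n$, normalized to have mean one, and a weighted cycle sum $S_n$. Suppose we differentiate once in each (suitably scaled) coupling along a cycle. Then $S_n$ becomes $1$. The function $Y_n$ is reproduced, because the product of $\sigma_i\sigma_j$ around a cycle is $1$. If we differentiate along only part of the cycle, both derivatives are small. So on a function of $(S_n,Y_n)$ this high order derivative acts, in the limit, as the first order operator
\begin{equation}
D=\frac{\partial}{\partial s}+y\frac{\partial}{\partial y}.
\end{equation}
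Integration by parts turns this observation into hypothesis (ii) of the following criterion.

\begin{proposition}\label{prop:crit}
Let $v>0$, and let $S_n$ and $Y_n>0$ be random variables such that
\begin{enumerate}[(i)]
\item $\E Y_n=1$, $\E Y_n^2\le e^v$ and $\sup_n\E S_n^2<\infty$;
\item $\E[S_n\Phi(S_n,Y_n)]-v\E[D\Phi(S_n,Y_n)]\to0$ for every $\Phi\in C_c^\infty(\mathbb R^2)$.
\end{enumerate}
Then $S_n\dto N(0,v)$ and $\log Y_n-S_n+v/2\pto0$.
\end{proposition}

\begin{proof}
By (i) the pairs $(S_n,Y_n)$ are tight. Let $(S,Y)$ be any subsequential limit in distribution, and put $U=Ye^{v/2-S}$. It suffices to show that $S\sim N(0,v)$ and $U=1$ almost surely. Uniform integrability gives $\E Y=1$, and Fatou's lemma gives $\E Y^2\le e^v$ and $\E S^2<\infty$.

For $f,g\in C_c^\infty(\mathbb R)$, apply (ii) to $\Phi(s,y)=f(s)g(ye^{v/2-s})$. Since $D(ye^{-s})=0$, we obtain in the limit
\[
\E[Sf(S)g(U)]=v\E[f'(S)g(U)].
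\]
By smooth cutoffs and dominated convergence, this extends to $f(s)=e^{its}$ and $g(u)=e^{iru}$ with $t,r$ real. Thus $h(t)=\E e^{itS+irU}$ satisfies $h'(t)=-vth(t)$, and so $h(t)=e^{-vt^2/2}\E e^{irU}$. That is, $S\sim N(0,v)$ and $S$ is independent of $U$. Consequently
\[
1=\E Y=\E U\,\E e^{S-v/2}=\E U,\qquad
e^v\ge\E Y^2=\E U^2\,\E e^{2S-v}=e^v\E U^2 .
\]
Hence $\E(U-1)^2=0$.
\end{proof}

The last step, in which the cycles exhaust the second moment, is the idea behind small subgraph conditioning \cite{RW,Jan,Ban18}. The step before it is the characterization of the normal law by \citet{Stein}, in a form that also detects independence; see \citet{Pim} for an earlier use of that form. Repeated integration by parts in the couplings was combined with Stein's method by \citet{Cha} to study local fields in the SK model. What we add is the joint identity (ii) and its proof by differentiation along a cycle. It takes the place of both limit theorems for the cycle counts in \cite{Ban}.

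\section{Construction of $Y_n$ and $S_n$ and integration by parts along a cycle}
Throughout, $b=2\beta<1$ and
\begin{equation}\label{eq:v}
v_m=\sum_{k=2}^m\frac{b^{2k}}{2k},\qquad v=\lim_{m\to\infty}v_m=-2\beta^2-\tfrac12\log(1-4\beta^2).
\end{equation}
For an edge $e=\{i,j\}$ of the complete graph on $[n]=\{1,\dots,n\}$, put $x_e=bA_{i,j}/\sqrt n$. For a set $\gamma$ of edges write $x_\gamma=\prod_{e\in\gamma}x_e$. For $I\subset[n]$ write $\sigma_I=\prod_{i\in I}\sigma_i$, so that $\sigma_e=\sigma_i\sigma_j$.

\subsection{The normalized partition function}
For a real function $u$ of the spins, define
\[
Y_n[u]=\Es[u(\sigma)\rho(\sigma)],\qquad\text{where}\quad
\rho(\sigma)=\exp\Big\{\sum_ex_e\sigma_e-(n-1)\beta^2\Big\},
\]
and let $Y_n=Y_n[1]$. For each $\sigma$ we have $\E\rho(\sigma)=1$, so $\E Y_n=1$. With $\mu(\sigma)=n^{-1/2}\sum_i\sigma_i$ and $w_n=e^{\beta J\mu^2}$, Definition \ref{def:model} gives
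\begin{equation}\label{eq:Z}
\log Z_n(\beta)=(n-1)\beta^2+\beta(J'-J)+\beta C_{n,1}+\log Y_n[w_n].
\end{equation}

Let $0\le a<\frac12$ and $\xi\sim N(0,1)$. Since $\cosh t\le e^{t^2/2}$, we have the classical bound
\begin{equation}\label{eq:cw}
\Es e^{a\mu^2}=\E_\xi\Es e^{\sqrt{2a}\,\xi\mu}\le\E_\xi e^{a\xi^2}=(1-2a)^{-1/2}.
\end{equation}
Applied with a slightly larger $a$, it shows that $e^{a\mu^2}$ is uniformly integrable as $n$ varies. The central limit theorem for $\mu$ then gives $\Es w_n\to(1-2\beta J)^{-1/2}$.

The next lemma will control both the derivatives of $Y_n$ and the Curie--Weiss weight.

\begin{lemma}\label{lem:Y}
We have $\E Y_n^2\le e^v$. Moreover, there are numbers $\varepsilon_n\to0$ such that for every $u$,
\begin{equation}\label{eq:flat}
\E\big[(Y_n[u]-Y_n\Es u)^2\big]\le\varepsilon_n\Es u^2 .
\end{equation}
\end{lemma}

\begin{proof}
Given $\sigma$ and $\sigma'$, let $\tau_i=\sigma_i\sigma_i'$. Then
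\[
\E[\rho(\sigma)\rho(\sigma')]=\exp\Big\{\frac{b^2}n\sum_e\tau_e\Big\}=e^{2\beta^2(\mu(\tau)^2-1)}=:K(\tau).
\]
If $\sigma,\sigma'$ are independent and uniform, so are $\sigma,\tau$. Hence, for $I,I'\subset[n]$,
\begin{equation}\label{eq:orth}
\E\big[Y_n[\sigma_I]\,Y_n[\sigma_{I'}]\big]=\mathbb I_{I=I'}\Es[\tau_IK(\tau)].
\end{equation}
The case $I=I'=\emptyset$ and \eqref{eq:cw} give $\E Y_n^2\le e^v$.

If $I\ne\emptyset$, let $\tau'$ be $\tau$ with one fixed coordinate in $I$ flipped. As $\tau'_I=-\tau_I$,
\[
\Es[\tau_IK(\tau)]\le\tfrac12\Es|K(\tau)-K(\tau')|=:\varepsilon_n .
\]
By symmetry $\varepsilon_n$ does not depend on the coordinate. Since $\mu(\tau)$ is tight and $|\mu(\tau)-\mu(\tau')|=2/\sqrt n$, we have $K(\tau)-K(\tau')\pto0$. Since $K$ is uniformly integrable, $\varepsilon_n\to0$. Finally, expand $u=\sum_I\hat u_I\sigma_I$. By \eqref{eq:orth} and Parseval's identity, the left side of \eqref{eq:flat} is at most $\varepsilon_n\sum_{I\ne\emptyset}\hat u_I^2\le\varepsilon_n\Es u^2$.
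\end{proof}

\subsection{The cycle sum and the main identity}
We regard a simple cycle $\gamma$ as a set of edges. A cycle of length $k\ge3$ appears $2k$ times in $C_{n,k}$, so
\begin{equation}\label{eq:S}
S_{n,m}:=\sum_{k=2}^m\frac{b^k}{2k}\bar C_{n,k}
=\frac12\sum_e\Big(x_e^2-\frac{b^2}n\Big)+\sum_{\gamma:\,3\le|\gamma|\le m}x_\gamma .
\end{equation}
The summands on the right are orthogonal. Those of degree $k$ have total second moment $(n)_kn^{-k}b^{2k}/(2k)$, where $(n)_k=n(n-1)\cdots(n-k+1)$. Therefore
\begin{equation}\label{eq:tail}
\E S_{n,m}^2\le v,\qquad \E(S_{n,m'}-S_{n,m})^2\le v-v_m\quad\text{for all }m'\ge m .
\end{equation}

For the rest of this section fix $2\le k\le m$ and let $n\to\infty$. Let $e_1=\{1,2\},\dots,e_k=\{k,1\}$ be the successive edges of the closed walk $1,2,\dots,k,1$; thus $e_1=e_2$ when $k=2$. For $B\subset[k]$ put $\partial_B=\prod_{j\in B}\partial/\partial x_{e_j}$.

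\begin{lemma}\label{lem:der}
We have $\partial_{[k]}Y_n=Y_n$ and $\partial_{[k]}S_{n,m}=1$. If $\emptyset\ne B\subsetneq[k]$, then
\[
|\partial_BY_n|\le Y_n,\qquad \partial_BY_n\to0\text{ in }L^2,\qquad
\partial_BS_{n,m}\to0\text{ in }L^p\text{ for all }p<\infty .
\]
\end{lemma}

\begin{proof}
We have $\partial_BY_n=Y_n[\prod_{j\in B}\sigma_{e_j}]$. The product has absolute value $1$, and it equals $1$ when $B=[k]$. In \eqref{eq:S}, the only summand that survives $\partial_{[k]}$ is $x_{e_1}\cdots x_{e_k}$ if $k\ge3$, and $\frac12(x_{e_1}^2-b^2/n)$ if $k=2$. So $\partial_{[k]}S_{n,m}=1$.

Now let $\emptyset\ne B\subsetneq[k]$. The edges $e_j$, $j\in B$, are distinct and form a nonempty forest $\Gamma$. Since $\Gamma$ has a leaf, $\Es\prod_{j\in B}\sigma_{e_j}=0$, and \eqref{eq:flat} gives $\E(\partial_BY_n)^2\le\varepsilon_n$. Next,
\[
\partial_BS_{n,m}=\mathbb I_{|B|=1}\,x_\Gamma+\sum_{\gamma\supset\Gamma,\ 3\le|\gamma|\le m}x_{\gamma\setminus\Gamma}
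\]
is a sum of distinct squarefree monomials, which are orthogonal. Since $\Gamma$ has at least $|B|+1$ vertices, it lies in at most $l!\,n^{l-|B|-1}$ cycles of length $l$: choose the other vertices, then order all $l$ of them. Each such cycle contributes at most $n^{|B|-l}$ to the second moment. Hence $\E(\partial_BS_{n,m})^2=O(1/n)$, and \eqref{eq:hyper} gives convergence in $L^p$.
\end{proof}

\begin{proposition}\label{prop:ibp}
For every $\Phi\in C_c^\infty(\mathbb R^2)$,
\begin{equation}\label{eq:ibp}
\E[\bar C_{n,k}\,\Phi(S_{n,m},Y_n)]=b^k\E[D\Phi(S_{n,m},Y_n)]+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Write $S=S_{n,m}$, $Y=Y_n$ and $G=\Phi(S,Y)$. Every derivative of $Y$ in the $x_e$ is at most $Y$ in absolute value, and $y$ is bounded on the support of $\Phi$. So for fixed $n$ the derivatives of $G$ grow at most polynomially, and we may integrate by parts. For a standard Gaussian $\xi$, we use $\E[\xi f(\xi)]=\E f'(\xi)$ on each edge if $k\ge3$, and $\E[(\xi^2-1)f(\xi)]=\E f''(\xi)$ if $k=2$. As $G$ is invariant under relabelling the vertices, the $(n)_k$ centered terms of $\bar C_{n,k}$ contribute equally. This gives
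\begin{equation}\label{eq:parts}
\E[\bar C_{n,k}G]=\frac{(n)_k}{n^{k/2}}\Big(\frac b{\sqrt n}\Big)^k\E[\partial_{[k]}G]
=(1+o(1))\,b^k\E[\partial_{[k]}G].
\end{equation}

By the chain rule, $\partial_{[k]}G$ is a sum of a bounded number of terms
\[
(\partial_s^a\partial_y^{r-a}\Phi)(S,Y)\ \prod_{j=1}^a\partial_{B_j}S\prod_{j=a+1}^r\partial_{B_j}Y,
\]
where $B_1,\dots,B_r$ is a partition of $[k]$ into nonempty blocks and $0\le a\le r$. There are two terms with $r=1$, and by Lemma \ref{lem:der} their sum is $D\Phi(S,Y)$.

If $r\ge2$, every block is a proper subset of $[k]$. The factors $\partial_{B_j}Y$ are bounded when $(S,Y)$ lies in the support of $\Phi$. So the term is bounded by a constant times $\prod_{j\le a}|\partial_{B_j}S|$ if $a\ge1$, and by a constant times $|\partial_{B_1}Y|$ if $a=0$. In both cases it tends to $0$ in $L^1$, by Lemma \ref{lem:der} and H\"older's inequality. Since $D\Phi$ is bounded, \eqref{eq:parts} gives \eqref{eq:ibp}.
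\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Let $m_n\to\infty$ be arbitrary and put $S_n=S_{n,m_n}$.

\medskip\noindent\textbf{Step 1 (The SK partition function).}
We apply Proposition \ref{prop:crit}. Hypothesis (i) holds by Lemma \ref{lem:Y} and \eqref{eq:tail}. For (ii), let $\Theta(s,y)=s\Phi(s,y)-vD\Phi(s,y)$, a Lipschitz function with some constant $L$. Fix $m$, multiply \eqref{eq:ibp} by $b^k/(2k)$ and sum over $2\le k\le m$. We get
\[
\E\Theta(S_{n,m},Y_n)=(v_m-v)\E[D\Phi(S_{n,m},Y_n)]+o(1).
\]
Hence, by \eqref{eq:tail},
\[
\limsup_{n\to\infty}|\E\Theta(S_n,Y_n)|\le(v-v_m)\sup|D\Phi|+L\sqrt{v-v_m}.
\]
Letting $m\to\infty$ proves (ii). We conclude that
\begin{equation}\label{eq:sk}
S_n\dto N(0,v),\qquad \log Y_n-S_n+v/2\pto0 .
\end{equation}

\medskip\noindent\textbf{Step 2 (The Curie--Weiss term).}
For $T>0$ write $w_n=\min(w_n,T)+(w_n-T)_+$. Using \eqref{eq:flat} for the first part and $\E\rho(\sigma)=1$ for the second,
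\[
\E\big|Y_n[w_n]-Y_n\Es w_n\big|\le T\sqrt{\varepsilon_n}+2\Es(w_n-T)_+ .
\]
Let $n\to\infty$ and then $T\to\infty$. Since $w_n$ is uniformly integrable, the left side tends to $0$. By \eqref{eq:sk} the sequence $1/Y_n$ is tight, so
\begin{equation}\label{eq:ratio}
Y_n[w_n]/Y_n\pto(1-2\beta J)^{-1/2}.
\end{equation}

\medskip\noindent\textbf{Proof of part (2).}
Together, \eqref{eq:Z}, \eqref{eq:sk} and \eqref{eq:ratio} give
\begin{equation}\label{eq:final}
\log Z_n(\beta)=(n-1)\beta^2+\beta(J'-J)-\tfrac12\log(1-2\beta J)+\beta C_{n,1}+S_n-\tfrac v2+o_p(1).
\end{equation}
The sum in \eqref{eq:main} equals $S_n-v_{m_n}/2$, and $v_{m_n}\to v$. This proves \eqref{eq:main}.

\medskip\noindent\textbf{Proof of part (1).}
The variable $C_{n,1}$ is standard Gaussian. It depends only on the diagonal of $A$, so it is independent of $S_n$. By \eqref{eq:sk} and \eqref{eq:final}, $\log Z_n(\beta)-n\beta^2$ has a normal limit. By \eqref{eq:v}, its variance is $\beta^2+v=\alpha_1$ and its mean is $-\beta^2+\beta(J'-J)-\frac12\log(1-2\beta J)-\frac v2=f_1$. \qed

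\appendix
\section{Proof of Theorem \ref{thm:lss}}\label{app}
We compare the gradients of the two statistics, using an approximate three-term recurrence for sums over paths. The exact recurrence for non-backtracking walks is classical; see \citet{Sod}. A related comparison of self-avoiding paths with the resolvent appears in \citet{BSXY}. Below, $c_1,c_2,\dots$ are absolute constants, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm.

Besides \eqref{eq:hyper} we use two textbook facts. The first is the Gaussian Poincar\'e inequality: $\Var f\le\E|\nabla f|^2$ for a polynomial $f$ in independent standard Gaussians \cite[Theorem 3.20]{BLM}. The second is the bound $\mathbb P(\|W\|>c_1(1+t/\sqrt n))\le4e^{-t^2}$ for $t>0$ \cite[Corollary 4.4.8]{Ver}. Integrating it gives
\begin{equation}\label{eq:norm}
\E(1+\|W\|)^p\le c_2^p,\qquad 1\le p\le n .
\end{equation}

\medskip\noindent\textbf{Step 1 (Gradients).}
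Define polynomials by $Q_0=1$, $Q_1(x)=x$ and $Q_{l+1}=xQ_l-Q_{l-1}$. Then $Q_{k-1}(2\cos\theta)=\sin k\theta/\sin\theta$, so $P_k'=kQ_{k-1}$. Let $\Pi_l$ be the matrix with entries $(\Pi_l)_{i,j}=\sum_qW_q$, where $q$ runs over self-avoiding paths from $i$ to $j$ with $l$ edges and $W_q$ is the product of the entries of $W$ along $q$. In particular $\Pi_0$ is the identity and $\Pi_1=W$. For $i<j$ and $k\ge3$,
\[
\frac{\partial\Tr P_k(W)}{\partial A_{i,j}}=\frac{2k}{\sqrt n}Q_{k-1}(W)_{i,j},\qquad
\frac{\partial C_{n,k}}{\partial A_{i,j}}=\frac{2k}{\sqrt n}(\Pi_{k-1})_{i,j}.
\]
Put $\Delta_l=Q_l(W)-\Pi_l$. Since $\E C_{n,k}=0$, the quantity in the theorem is
\begin{equation}\label{eq:poinc}
\Var\big(\Tr P_k(W)-C_{n,k}\big)\le\frac{2k^2}n\E\|\Delta_{k-1}\|_F^2 .
\end{equation}
Let $R_l=W\Pi_l-\Pi_{l+1}-\Pi_{l-1}$. Then $\Delta_0=\Delta_1=0$ and $\Delta_{l+1}=W\Delta_l-\Delta_{l-1}+R_l$, so by induction
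\begin{equation}\label{eq:duhamel}
\Delta_{k-1}=\sum_{l=1}^{k-2}Q_{k-2-l}(W)R_l .
\end{equation}

\medskip\noindent\textbf{Step 2 (The error in the recurrence).}
The entry $(W\Pi_l)_{i,j}$ is a sum over walks $(i,p_0,\dots,p_l)$ with $p_0,\dots,p_l$ distinct, $p_0\ne i$ and $p_l=j$. The walks that do not return to $i$ give $(\Pi_{l+1})_{i,j}$. Hence $R_l=R'+R''$, with $R'$ and $R''$ as follows.

The walks with $p_1=i$, together with $-\Pi_{l-1}$, give
\[
R'_{i,j}=\sum_qW_q\Big(\sum_{h\notin q}W_{i,h}^2-1\Big),
\]
where $q$ runs over self-avoiding paths from $i$ to $j$ with $l-1$ edges. The summands are orthogonal, since the product of two different ones is odd in some coupling. The bracket is independent of $W_q$ and has second moment $(2(n-l)+l^2)/n^2\le(l+2)/n$. Over all $i,j$ there are at most $n^l$ paths, each with $\E W_q^2=n^{1-l}$. So $\E\|R'\|_F^2\le l+2$.

The walks with $p_r=i$ for some $r\ge2$ give $R''$. Such a walk goes round a cycle and then follows a possibly empty path, using $l+1$ distinct edges. For given $i,j$, its edge set determines it up to the direction of the cycle. There are at most $ln^{l+1}$ such walks in total, so $\E\|R''\|_F^2\le2l$. Altogether,
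\[
\E\|R_l\|_F^2\le2(l+2)+4l\le10l .
\]

\medskip\noindent\textbf{Step 3 (Conclusion).}
The entries of $R_l$ have degree at most $l+1$. Minkowski's inequality and \eqref{eq:hyper} give
\[
\big(\E\|R_l\|_F^4\big)^{1/2}\le\sum_{i,j}\|(R_l)_{i,j}\|_{L^4}^2\le10l\,3^{l+1}.
\]
The recurrence for $Q_j$ gives $\|Q_j(W)\|\le(1+\|W\|)^j$, so $\E\|Q_j(W)\|^4\le c_2^{4j}$ for $j\le k$ by \eqref{eq:norm}. Apply $\|Q_j(W)R_l\|_F\le\|Q_j(W)\|\,\|R_l\|_F$ and the Cauchy--Schwarz inequality to each term of \eqref{eq:duhamel}. This yields $\E\|\Delta_{k-1}\|_F^2\le c_3^k$, and \eqref{eq:poinc} completes the proof. \qed

\begin{thebibliography}{99}
\small

\bibitem[Aizenman et~al.(1987)]{ALR}
M.~Aizenman, J.~L. Lebowitz and D.~Ruelle. Some rigorous results on the Sherrington--Kirkpatrick spin glass model. \emph{Comm. Math. Phys.} 112 (1987), 3--20.

\bibitem[Baik and Lee(2017)]{BL}
J.~Baik and J.~O. Lee. Fluctuations of the free energy of the spherical Sherrington--Kirkpatrick model with ferromagnetic interaction. \emph{Ann. Henri Poincar\'e} 18 (2017). arXiv:1607.01089.

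\bibitem[Banerjee(2018)]{Ban18}
D.~Banerjee. Contiguity and non-reconstruction results for planted partition models: the dense case. \emph{Electron. J. Probab.} 23 (2018). arXiv:1609.02854.

\bibitem[Banerjee(2020)]{Ban}
D.~Banerjee. Fluctuation of the free energy of Sherrington--Kirkpatrick model with Curie--Weiss interaction: the paramagnetic regime. \emph{J. Stat. Phys.} 178 (2020). arXiv:1905.01554.

\bibitem[Boucheron et~al.(2013)]{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Brennecke et~al.(2022)]{BSXY}
C.~Brennecke, A.~Schertzer, C.~Xu and H.-T. Yau. The two point function of the SK model without external field at high temperature. arXiv:2212.14476.

\bibitem[Chatterjee(2010)]{Cha}
S.~Chatterjee. Spin glasses and Stein's method. \emph{Probab. Theory Related Fields} 148 (2010). arXiv:0706.3500.

\bibitem[Chen(2014)]{Chen}
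W.-K. Chen. On the mixed even-spin Sherrington--Kirkpatrick model with ferromagnetic interaction. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014), 63--83.

\bibitem[Choo et~al.(2026)]{CHL}
H.~Choo, Y.~Han and J.~O. Lee. Universality of the fluctuations of the free energy in generalized Sherrington--Kirkpatrick models and the log likelihood ratio in spiked Wigner models. arXiv:2605.07050.

\bibitem[Collins-Woodfin and Le(2025)]{CWL}
E.~Collins-Woodfin and H.~G. Le. Free energy fluctuations in SK and related spin glass models: a literature survey. arXiv:2510.26960.

\bibitem[Comets and Neveu(1995)]{CN}
F.~Comets and J.~Neveu. The Sherrington--Kirkpatrick model of spin glasses and stochastic calculus: the high temperature case. \emph{Comm. Math. Phys.} 166 (1995), 549--564.

\bibitem[Dey and Kang(2026a)]{DK2}
P.~S. Dey and T.~Kang. Fluctuations for the Sherrington--Kirkpatrick spin glass model near the critical temperature. arXiv:2603.05636.

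\bibitem[Dey and Kang(2026b)]{DK}
P.~S. Dey and T.~Kang. Fluctuations of the free energy of the Sherrington--Kirkpatrick model with ferromagnetic interaction. arXiv:2608.25362.

\bibitem[Dey and Wu(2023)]{DW}
P.~S. Dey and Q.~Wu. Mean field spin glass models under weak external field. \emph{Comm. Math. Phys.} 402 (2023).

\bibitem[Du and Huang(2026)]{DH}
H.~Du and B.~Huang. Fluctuations of the Sherrington--Kirkpatrick free energy at critical temperature. arXiv:2607.02172.

\bibitem[Janson(1995)]{Jan}
S.~Janson. Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.} 4 (1995), 369--405.

\bibitem[Janson(1997)]{JanBook}
S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem[Pimentel(2022)]{Pim}
L.~P.~R. Pimentel. Integration by parts and the KPZ two-point function. \emph{Ann. Probab.} 50 (2022).

\bibitem[Robinson and Wormald(1992)]{RW}
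R.~W. Robinson and N.~C. Wormald. Almost all cubic graphs are Hamiltonian. \emph{Random Structures Algorithms} 3 (1992), 117--125.

\bibitem[Sodin(2007)]{Sod}
S.~Sodin. Random matrices, non-backtracking walks, and orthogonal polynomials. \emph{J. Math. Phys.} 48 (2007). arXiv:math-ph/0703043.

\bibitem[Stein(1972)]{Stein}
C.~Stein. A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol.~II (1972), 583--602.

\bibitem[Talagrand(2011)]{Tal}
M.~Talagrand. \emph{Mean Field Models for Spin Glasses, Volume II}. Springer, 2011.

\bibitem[Vershynin(2018)]{Ver}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
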